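\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\sy}{\mathsf y}
\newcommand{\II}{\mathrm{II}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Electromagnetic resonances of large metal bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
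We consider the three-dimensional Maxwell system for a lossless metal body that is large compared with the wavelength. The permittivity is negative definite and may be dispersive, inhomogeneous and anisotropic. For every smooth body, we prove that surface polaritons produce resonances whose widths are smaller than any power of the wavelength, and we bound their number from below. For non-trapping bodies there are no other resonances near the real axis, and we obtain a Weyl law with sharp remainder. For homogeneous isotropic metals we also find the second term, which is proportional to the total mean curvature.
\end{abstract}
\maketitle

\section{Introduction}

Below its plasma frequency a metal has negative permittivity, and its surface can guide electromagnetic waves called \emph{surface polaritons} \cite{Ma}. On a sphere, separation of variables shows that these waves generate very narrow resonances \cite{ADFG}. For large bodies of general shape, their description has rested on formal expansions, or on scalar equations to which Maxwell's equations reduce only in two dimensions. We prove that these resonances exist for the full system, locate them, and count them.

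Let $\Omega^-\subset\R^3$ be a bounded open set with smooth boundary $\Gamma$ and connected exterior $\Omega^+$. Let $\nu$ be the unit normal pointing into $\Omega^+$, and let $J\subset(0,\infty)$ be an open interval. We begin with a homogeneous isotropic metal, leaving general media to Section~\ref{s:general}. Thus $\e=1$ in $\Omega^+$ and $\e=-n(z)$ in $\Omega^-$, where $n$ is holomorphic near $J$, positive on $J$, and $\Im n\le0$ for $\Im z\geq0$. The main examples are constant $n$ and the Drude law $\e=1-z^{-2}$.

For $0<h<1$, a number $z$ is a \emph{resonance} if there is a non-zero outgoing $E\in H_{\loc}(\curl;\R^3)$, called a resonant state, with
\begin{equation}\label{e:main}
P(z)E:=h^2\curl\curl E-z^2\e E=0\quad\text{in }\R^3.
\end{equation}
Outgoing means that, for large $|x|$, $E$ is the image of a compactly supported distribution under $R_0(z/h)$, the operator with kernel $e^{iz|x-x'|/h}/4\pi|x-x'|$. Equation \eqref{e:main} describes the body $h^{-1}\Omega^-$ at frequency $z$. Multiplicities are defined in Section~\ref{s:reform}, and $\mathcal N_h(a,b;\gamma)$ denotes the number of resonances in $[a,b]+i[-\gamma,\gamma]$, with multiplicity. Throughout, $[a,b]\subset J$. When $n>1$, put
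\[
c_0(z)=\frac{z^2}{4\pi}\,\frac{n}{n-1}\,|\Gamma|,\qquad
c_1(z)=\frac{z}{4\pi}\,\frac{n^2-n+1}{(n-1)^{3/2}}\int_\Gamma H,
\]
where $H$ is the mean curvature, equal to $1$ for the unit ball.

The first result needs no assumption on the shape.

\begin{theorem}\label{t:lower}
Suppose that $n>1$ on $J$. There is $C$ such that, for every $N$ and all sufficiently small $h$,
\[
\mathcal N_h(a,b;h^N)\geq h^{-2}\big(c_0(b)-c_0(a)\big)-Ch^{-1}.
\]
\end{theorem}

We call the body \emph{non-trapping} if every generalized bicharacteristic over $\overline{\Omega^+}$ (see \cite[Section 24.3]{Ho}) tends to infinity in both directions. Convex bodies are non-trapping. For non-trapping bodies the lower bound is attained.

\begin{theorem}\label{t:weyl}
Suppose that the body is non-trapping. Let $M>0$ and let $h$ be sufficiently small.
\begin{enumerate}
\item If $n<1$ on $J$, then $\mathcal N_h(a,b;Mh)=0$.
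\item If $n>1$ on $J$, then
\[
\mathcal N_h(a,b;Mh)=h^{-2}\big(c_0(b)-c_0(a)\big)+O(h^{-1}).
\]
For every $N$ and $\chi\in C_c^\infty(\R^3\setminus\Gamma)$, these resonances and their resonant states satisfy
\[
-C_Nh^N\le\Im z<0,\qquad \|\chi E\|_{L^2}\le C_{N,\chi}h^N\|E\|_{L^2(\Omega^-)}.
\]
\end{enumerate}
\end{theorem}

The next term in the count depends on the curvature.

\begin{theorem}\label{t:second}
Suppose that the body is non-trapping and $n>1$ on $J$. For $M>0$ and $\varphi\in C_c^\infty(J)$, the resonances $z_j$ satisfy
\[
\sum_{|\Im z_j|\le Mh}\varphi(\Re z_j)=\int\varphi\,\big(h^{-2}c_0'+h^{-1}c_1'\big)\,dz+O(1).
\]
If the periodic geodesics of $\Gamma$ have measure zero in $S^*\Gamma$, then
\[
\mathcal N_h(a,b;Mh)=\big[h^{-2}c_0+h^{-1}c_1\big]_a^b+o(h^{-1}).
\]
\end{theorem}

For constant $n$, equation \eqref{e:main} depends only on $\lambda=z/h$, and these theorems describe a fixed body at high frequency.

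\begin{cor}\label{c:fixed}
Let $n>1$ be constant and let the body be non-trapping. The number of resonances $\lambda_j$ with $1\le\Re\lambda_j\le\lambda$ and $|\Im\lambda_j|\le M$ is $c_0(1)\lambda^2+O(\lambda)$. It is $c_0(1)\lambda^2+c_1(1)\lambda+o(\lambda)$ if the periodic geodesics have measure zero. A smooth convex body with the same resonances as a ball of the same material is a ball.
\end{cor}

\begin{rem}
The polariton resonances of a ball have multiplicity $2l+1$, with $l$ comparable to $h^{-1}$ \cite{ADFG}. The remainders $O(h^{-1})$ and $O(\lambda)$ therefore cannot be improved in general.
\end{rem}

\noindent{\bf Earlier work on surface polaritons.}
Well-posedness of Maxwell's equations with sign-changing coefficients is studied in \cite{BCC,CDS,NS}, and the spectrum of flat dispersive interfaces in \cite{CHJ,DPSW}. Plasmons of particles that are small compared with the wavelength are treated in \cite{Gr,ARYZ,CGL}. For large curved bodies there are formal expansions \cite{PZ,BK}. In particular, the curvature correction \eqref{e:k1} was found by a boundary layer calculation by Perel and Zaika \cite{PZ}.

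The closest rigorous results concern the scalar operator $\div\e^{-1}\nabla$ with $\e$ independent of frequency. Carvalho and Moitier \cite{CM} construct resonances near the real axis in the plane, and Colin de Verdi\`ere \cite{CdV} constructs interface modes on compact manifolds. For non-trapping cavities in any dimension, Fang and Galkowski \cite{FG} prove resonance free regions, localization, and the leading term of the Weyl law. We know of no earlier proof that the corresponding Maxwell resonances exist for a body without symmetry.

There is a parallel theory for Rayleigh waves in elasticity. Sj\"ostrand and Vodev \cite{SV} proved a Weyl law, Stefanov \cite{St2} proved a lower bound for arbitrary bodies, and Hansen \cite{Ha} constructed quasimodes in anisotropic media. The reduction to a scalar self-adjoint operator on the boundary goes back to these papers.

\smallskip
\noindent{\bf Scope of the model.}
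We do not treat absorbing metals or the critical value $n=1$. For trapping bodies we prove only the lower bound, since trapped rays can create further resonances near the real axis.

\subsection{Anisotropic and inhomogeneous metals}\label{s:general}
Now let $\e=I$ in $\Omega^+$. In $\Omega^-$ let $\e(x,z)$ be a $3\times3$ matrix, smooth in $x\in\overline{\Omega^-}$ and holomorphic in $z$ near $J$, with
\begin{equation}\label{e:metal}
\e=\e^*<0\quad\text{for }z\in J,\qquad \Im\e\geq0\quad\text{for }\Im z\geq0.
\end{equation}
The entries need not be real, so gyrotropic media are included. It follows from \eqref{e:metal} that $\e(\bar z)=\e(z)^*$ and that $\partial_z\e\geq0$ on $J$.

We identify $(y,\eta)\in T^*\Gamma$ with a tangent vector and write $\nabla_\eta=i\eta+\nu(y)\partial_t$, $\curl_\eta=\nabla_\eta\times{}$. For $z\in J$ and $\eta\neq0$ define
\[
\ell(y,\eta,z)=\min\Big\{\int_{-\infty}^0\langle-\e(y,z)\nabla_\eta\phi,\nabla_\eta\phi\rangle\,dt:\ \phi\in H^1(\R_-),\ \phi(0)=1\Big\}.
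\]
This is the symbol of the electrostatic Dirichlet-to-Neumann map of the metal. It equals $n|\eta|$ when $\e=-n$. We always assume that one of the following holds for all $y$, $\eta\neq0$ and $z\in J$:
\begin{align}
\ell(y,\eta,z)&<|\eta|,\label{e:no}\\
\ell(y,\eta,z)&>|\eta|.\label{e:yes}
\end{align}
Under \eqref{e:yes}, the flat interface tangent at $y$ carries exactly one surface wave in each unit direction $\theta$ (Lemma~\ref{l:wave}). Let $k(y,\theta,z)>z$ be its wave number, and set
\[
\mathcal W_z=\{(y,\varrho\theta):|\theta|=1,\ 0\le\varrho\le k(y,\theta,z)\}\subset T^*\Gamma.
\]

\begin{theorem}\label{t:general}
Theorems~\ref{t:lower} and~\ref{t:weyl} hold for every $\e$ satisfying \eqref{e:metal}, with \eqref{e:no} in place of $n<1$, with \eqref{e:yes} in place of $n>1$, and with $c_0(z)=(2\pi)^{-2}\vol\mathcal W_z$.
\end{theorem}

The count follows from a result that locates the resonances up to any power of $h$.

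\begin{theorem}\label{t:effective}
Assume \eqref{e:metal} and \eqref{e:yes}, and let $z_0\in J$. There are $\delta>0$ and a scalar self-adjoint $A\in\Psi^0_h(\Gamma)$ whose principal symbol $\omega$ satisfies $\{\omega\le z\}=\mathcal W_z$ and $d\omega\neq0$ on $\{\omega=z\}$ for real $z$ with $|z-z_0|<5\delta$, with the following properties.

Let $N$ be sufficiently large. Call a \emph{cluster} any component of the set $\{z:\operatorname{dist}(z,\operatorname{spec}A)<h^N\}$ that meets $\{|\Re z-z_0|\le\delta\}$. For sufficiently small $h$:
\begin{enumerate}
\item Each cluster contains at least as many resonances as eigenvalues of $A$.
\item If the body is non-trapping, the two numbers are equal. Moreover, for fixed $M$, every resonance in $[z_0-\delta,z_0+\delta]+i[-Mh,Mh]$ lies in a cluster.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
In the region $|\eta|>z$, fields decay on both sides of $\Gamma$, and \eqref{e:main} becomes a $2\times2$ pseudodifferential system for the tangential electric field. A monotonicity argument, of the kind used for elastic half-spaces by Barnett and Lothe \cite{BL}, shows that its characteristic set is a single smooth sheet. Near this sheet we reduce the system, which is nonlinear in $z$, to $A-z$.

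For $|\eta|\le z$ we treat the exterior field as a $\C^3$-valued solution of the Helmholtz equation. The metal supplies two boundary conditions and $\div E=0$ supplies a third. Together they form a Robin condition whose symbol \eqref{e:robin} is Hermitian and is invertible at glancing. These two properties allow us to use a matrix version of the trace estimate and defect measure argument of \cite{FG}, which in turn builds on \cite{Bu}. As in \cite{SV,FG}, we add an absorbing term on the boundary to obtain an invertible comparison problem. Ours has finite rank, so the resonances become the zeros of a finite determinant.

For trapping bodies we instead use the eigenfunctions of $A$ to build quasimodes. We adapt the method of Tang--Zworski \cite{TZ} and Stefanov \cite{St1} to an integral operator that depends nonlinearly on $z$.

\subsection{Organization of the paper}
Section~\ref{s:prelim} collects quoted results. Section~\ref{s:reform} sets up the Fredholm theory, and Section~\ref{s:micro} constructs $A$. Section~\ref{s:estimate} contains the non-trapping estimate. We count resonances in Section~\ref{s:count} and compute the curvature term in Section~\ref{s:second}.

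\section{Preliminaries}\label{s:prelim}

\subsection{Semiclassical operators}
We use the calculus of \cite{Zw}, with symbols that have expansions in powers of $h$. The class $\Psi^{\comp}$ consists of compactly microlocalized operators on $\Gamma$. We write $X\equiv X'$ on $U$ if the full symbols agree modulo $O(h^\infty)$ on $U$. For a holomorphic family we put $X^\sharp(z)=X(\bar z)^*$. A field is \emph{piecewise smooth} if it is smooth up to $\Gamma$ from each side. It is \emph{negligible} if, in addition, all its derivatives on each side are locally $O(h^\infty)$. Near $\Gamma$ we use coordinates $x=y+t\nu(y)$.

The following facts are standard; see \cite[Chapters 8--11]{DS} and \cite{Iv}.

\begin{theorem}\label{t:standard}
Let $A\in\Psi_h^0(\Gamma)$ be scalar and self-adjoint, with principal symbol $\omega$ and subprincipal symbol $\omega_1$. Let $I$ be an open interval such that $\omega^{-1}(I)$ is relatively compact and contains no critical point of $\omega$. For $\varphi\in C_c^\infty(I)$, the operator $\varphi(A)$ lies in $\Psi^{\comp}$, is microlocalized in $\omega^{-1}(\supp\varphi)$, has symbol $\varphi(\omega)$, and satisfies
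\[
\tr\varphi(A)=(2\pi h)^{-2}\int\varphi(\omega+h\omega_1)+O(1).
\]
Locally uniformly for $a\le b$ in $I$, the number of eigenvalues in $[a,b]$ is
\[
(2\pi h)^{-2}\vol\{a\le\omega+h\omega_1\le b\}+O(h^{-1}).
\]
The remainder is $o(h^{-1})$ if the periodic Hamiltonian orbits have measure zero in each level set.
\end{theorem}

\subsection{Holomorphic Fredholm families}\label{s:GS}
Let $L(z)$ be a holomorphic Fredholm family on a connected open set, invertible at some point. By \cite{GS}, near any $\zeta$ it equals
\[
\operatorname{diag}\big((z-\zeta)^{m_1},\dots,(z-\zeta)^{m_p}\big)\oplus I
\]
up to holomorphic invertible factors on both sides. The \emph{multiplicity} of $\zeta$ is $\sum m_j$. It is unchanged by such factors and by adding an identity block. In finite dimensions it is the order of vanishing of the determinant. The normal form also shows that the ranges of the singular Laurent coefficients of $L^{-1}$ at $\zeta$ span a space of dimension at most $\sum m_j$.

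\subsection{Propagation of measures}
\begin{theorem}[\cite{BDL}]\label{t:BDL}
Let $z_1>0$, $c\in\R$ and $r=z_1^2-|\eta|^2$. Let $\mu$ and $\varpi$ be non-negative Radon measures on $\overline{\Omega^+}\times\{|\xi|=z_1\}$ and on $\{r\geq0\}\subset T^*\Gamma$, respectively. Suppose that for all $a\in C_c^\infty(T^*\R^3)$,
\begin{equation}\label{e:GL}
\int(2\xi\cdot\partial_xa-ca)\,d\mu=-\int\frac{a(y,\eta+\sqrt r\,\nu)-a(y,\eta-\sqrt r\,\nu)}{2\sqrt r}\,d\varpi,
\end{equation}
where the quotient means $\nu\cdot\partial_\xi a$ at $r=0$. Then $\supp\mu$ is a union of maximal generalized bicharacteristics.
\end{theorem}

This is the main result of \cite{BDL}, which is local in nature, applied to the product of $\mu$ with Lebesgue measure in time and a point mass in the dual variable. Tangencies of infinite order are allowed. Equation \eqref{e:GL} originates in \cite{GL}.

\section{Reformulation as a Fredholm problem}\label{s:reform}

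From now on $z$ lies in a small complex neighborhood of a compact subinterval of $J$. We write $B=h\curl E$, and denote tangential and normal components on $\Gamma$ by the subscripts $\parallel$ and $\nu$. If $E\in H_{\loc}(\curl)$ is piecewise smooth, then $E_\parallel$ is the same from both sides, and the singular part of $PE$ is
\begin{equation}\label{e:jump}
h\,\nu\times(B^+-B^-)\,\delta_\Gamma.
\end{equation}

For integers $m\geq0$, let $\mathcal H^m=H^m(\Omega^-)\oplus H^m(\Omega^+)$. Let $\mathcal D^m$ be the space of distributions $f+g\delta_\Gamma$ with $f\in\mathcal H^m$ and $g\in H^{m+1/2}(\Gamma)$. The norms in this section do not involve $h$.

\begin{lem}\label{l:elliptic}
For $E\in L^2(\R^3)$,
\begin{align}
\|E\|_{L^2}&\le C\big(\|\curl E\|_{H^{-1}}+\|\div\e E\|_{H^{-1}}+\|\e E\|_{H^{-1}}\big),\label{e:low}\\
\|E\|_{\mathcal H^{m+1}}&\le C_m\big(\|\curl E\|_{\mathcal D^m}+\|\div\e E\|_{\mathcal D^m}+\|E\|_{\mathcal H^m}\big),\label{e:high}
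\end{align}
and the left side of \eqref{e:high} is finite whenever the right side is. Both estimates also hold with $\e\equiv I$.
\end{lem}

\begin{proof}
First consider a scalar $\phi\in H^1(\R^3)$. The Dirichlet problems for $\div\e\nabla$ in $\Omega^-$ and for $1-\Delta$ in $\Omega^+$ are coercive. Subtracting their solutions reduces the equation for $\phi$ to an equation for $\phi|_\Gamma$. The operator in that equation is the difference of the two Dirichlet-to-Neumann maps. It is pseudodifferential of order one, with symbol $\ell-|\eta|$ for real $z$. It is therefore elliptic, also for nearby complex $z$. Hence
\[
\|\phi\|_{H^1}\lesssim\|\div\e\nabla\phi\|_{H^{-1}}+\|\phi\|_{L^2},\qquad
\|\phi\|_{\mathcal H^{m+2}}\lesssim\|\div\e\nabla\phi\|_{\mathcal D^m}+\|\phi\|_{L^2},
\]
with the corresponding regularity statement. For $\e\equiv I$ the symbol is $-2|\eta|$ and the same holds. In particular $(1-\Delta)^{-1}$ maps $\mathcal D^m$ to $H^1\cap\mathcal H^{m+2}$.

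Now write $E=v+\nabla\phi$, where
\[
v=(1-\Delta)^{-1}(E+\curl\curl E),\qquad\phi=-(1-\Delta)^{-1}\div E.
\]
Apply the scalar estimates to $\div\e\nabla\phi=\div\e E-\div\e v$. This gives \eqref{e:high}, and it gives \eqref{e:low} with $\|E\|_{H^{-1}}$ as the last term. Multiplication by $\e^{-1}$ is bounded on $H^{-1/4}$, so
\[
\|E\|_{H^{-1}}\lesssim\|\e E\|_{H^{-1/4}}\lesssim\|E\|_{L^2}^{3/4}\|\e E\|_{H^{-1}}^{1/4}.
\]
Young's inequality now gives \eqref{e:low}.
\end{proof}

Put $G(z)=(z^2h^{-2}+\nabla\div)R_0(z/h)$. For compactly supported $w$, the field $Gw$ is the unique outgoing solution of $(h^2\curl\curl-z^2)E=z^2w$. It lies in $H_{\loc}(\curl)$ if $w\in L^2$, or if $w=g\delta_\Gamma$ with $g$ smooth and tangential. The bounds are polynomial in $h^{-1}$ when $\Im z=O(h)$. Define
\[
L(z)w=(\e-I)^{-1}w-(G(z)w)|_{\Omega^-},\qquad w\in L^2(\Omega^-;\C^3).
\]
The relations $w=(\e-I)E$ and $E=Gw$ identify resonant states with $\ker L(z)$. The multiplicity of a resonance is its multiplicity for the family $L$.

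\begin{lem}\label{l:L}
We have $L=L_0+L_1$, where $L_0(z)$ is holomorphic, Fredholm of index zero and independent of $h$, and $L_1(z)$ is Hilbert--Schmidt. For $\Im z=O(h)$, $\|L_1\|_{\mathrm{HS}}=O(h^{-3})$. The operator $L(z)$ is invertible for $\Im z\geq0$, and
\begin{equation}\label{e:upper}
\|L(z)^{-1}\|\le Ch^{-2}(\Im z)^{-1},\qquad\Im z>0.
\end{equation}
\end{lem}

\begin{proof}
Define $L_0$ by replacing $G$ with $G_0=\nabla\div R_0(0)$. The kernel of $L_1$ is $O(|x-x'|^{-1})$, with constant $O(h^{-3})$ if $\Im z=O(h)$.

If $L_0w=\psi$, then $E=G_0w$ satisfies $\curl E=0$ and $\div\e E=-\div((\e-I)\psi)$. By \eqref{e:low},
\[
\|w\|\lesssim\|\psi\|+\|\e G_0w\|_{H^{-1}}.
\]
The map $w\mapsto\e G_0w\in H^{-1}(\R^3)$ is compact, since $G_0w=O(|x|^{-3})\|w\|$ at infinity. So $L_0$ has finite-dimensional kernel and closed range. It is self-adjoint for real $z$, hence Fredholm of index zero near the real axis.

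Let $\Im z>0$ and $Lw=\psi$. Then $E=Gw\in H(\curl;\R^3)$ solves $PE=z^2f$ with $f=(\e-I)\psi$. Pair $z^{-2}PE$ with $E$ and take imaginary parts. By \eqref{e:metal}, $\Im z\,\|B\|^2\lesssim\|f\|\|E\|$. By \eqref{e:low} and the equation, $\|E\|\lesssim h^{-1}\|B\|+\|f\|$. These two inequalities give \eqref{e:upper}.

For real $z$, Green's formula shows that a resonant state has zero flux at infinity. By Rellich's lemma \cite[Chapter 6]{CK} it vanishes in $\Omega^+$. Then $E_\parallel=0$, and $\e<0$ forces $E=0$ in $\Omega^-$.
\end{proof}

\section{Microlocal description of the surface waves}\label{s:micro}

\subsection{The flat interface}
Fix $y\in\Gamma$ and put $\e_-=\e(y,z)$, $\e_+=I$ and $p_\pm=\curl_\eta\curl_\eta-z^2\e_\pm$.

\begin{lem}\label{l:half}
Let $z\in J$, and for the sign $+$ assume $|\eta|>z$. The map $e\mapsto(p_\pm e,e_\parallel(0))$ is an isomorphism from $\mathcal S(\overline{\R_\pm};\C^3)$ to $\mathcal S(\overline{\R_\pm};\C^3)\times\C^2$. This persists for nearby complex $z$. The inverse is smooth in $(y,\eta)$ and holomorphic in $z$.
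\end{lem}

\begin{proof}
The matrix $|\xi|^2-\xi\xi^T-z^2\e_\pm$ is invertible for $\xi\in\eta+\R\nu$. The Fourier transform therefore reduces us to $p_\pm e=0$. Since $\langle\e_\pm\nu,\nu\rangle\neq0$, the normal components of $e$ and $\curl_\eta e$ can be eliminated. This leaves a first order $4\times4$ system with no imaginary eigenvalues.

A decaying solution on either half-line is determined by $e_\parallel(0)$. For $\e_-$ this follows by integration by parts. For $\e_+$ it follows because $e=e(0)e^{-\kappa|t|}$, with $\kappa=(|\eta|^2-z^2)^{1/2}$, and $\nabla_\eta\cdot e=0$. The stable and unstable spaces thus both inject into $\C^2$. Their dimensions add up to four, so both maps are bijective. The dependence on parameters follows from that of the spectral projections.
\end{proof}

For the solution with $p_\pm e=0$ and $e_\parallel(0)=f$, define $\sy^\pm f=\pm\nu\times\curl_\eta e(0)$. Then
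\begin{equation}\label{e:energy}
\langle\sy^\pm f,f\rangle=\int_{\R_\pm}\big(|\curl_\eta e|^2-z^2\langle\e_\pm e,e\rangle\big)\,dt,\qquad
\sy^+=\kappa-\frac{\eta\eta^T}{\kappa}.
\end{equation}
For real $z$ both matrices are Hermitian and $\sy^->0$. So $\sy=\sy^++\sy^-$ is positive on $\eta^\perp$, and there are a unique vector $\mathsf w$ and number $s(y,\eta,z)$ with
\begin{equation}\label{e:grushin}
\sy\mathsf w=s\,i\eta,\qquad\langle\mathsf w,i\eta\rangle=1.
\end{equation}
Equivalently, $s=\min\{\langle\sy f,f\rangle:\langle f,i\eta\rangle=1\}$. A \emph{surface wave} is a solution determined by a non-zero $f\in\ker\sy$. This kernel is trivial if $s\neq0$ and is spanned by $\mathsf w$ if $s=0$.

\begin{lem}\label{l:wave}
For $z\in J$ and $|\eta|>z$ we have $\partial_z(z^{-2}s)<0$. Under \eqref{e:no}, $s<0$ everywhere. Under \eqref{e:yes}, for each unit $\theta$ the function $\varrho\mapsto s(y,\varrho\theta,z)$ has exactly one zero $k(y,\theta,z)>z$, and its derivative there is positive.
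\end{lem}

\begin{proof}
The vector $\mathsf w$ is a constrained critical point of $\langle\sy f,f\rangle$. The associated fields $e$ are critical points of the integrals in \eqref{e:energy} for fixed tangential trace. Therefore
\[
\partial_z(z^{-2}s)=-\sum_\pm\int_{\R_\pm}\big(2z^{-3}|\curl_\eta e|^2+\langle\partial_z\e_\pm e,e\rangle\big)\,dt<0.
\]
The inequality is strict because $\curl_\eta\curl_\eta e=z^2\e_\pm e\neq0$.

Now freeze the matrix $\e_-$, and let $\sigma(\eta,\zeta)$ be the function $s$ of this non-dispersive medium at frequency $\zeta$. It is homogeneous of degree $-1$ in $(\eta,\zeta)$. Thus $\varrho^3z^{-2}s(y,\varrho\theta,z)=m(z/\varrho)$, where $m(\zeta)=\zeta^{-2}\sigma(\theta,\zeta)$. By the first part, $m'<0$ on $(0,1)$. With $\kappa=(1-\zeta^2)^{1/2}$ and $\theta^\perp=\nu\times\theta$,
\[
m(\zeta)=-\frac1\kappa+\min\Big\{\frac{\kappa|e(0)\cdot\theta^\perp|^2+\|\curl_\theta e\|^2}{\zeta^2}+\int_{\R_-}\langle-\e_-e,e\rangle\,dt\Big\}.
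\]
The minimum is over $e$ with $e,\curl_\theta e\in L^2(\R_-)$ and $e(0)\cdot\theta=i$.

Testing with $e=\nabla_\theta\phi$ shows that the minimum is at most $\ell(y,\theta,z)$. Hence $m\to-\infty$ as $\zeta\to1$. As $\zeta\to0$, the minimizers are bounded in $L^2$, their tangential parts are bounded in $H^1$, and their curls tend to zero. Every weak limit is therefore of the form $\nabla_\theta\phi$ with $\phi(0)=1$. Lower semicontinuity gives $m(0+)=\ell(y,\theta,z)-1$, and the lemma follows.
\end{proof}

For $\e_-=-n$ we have $\sy^\pm=\kappa_\pm-\eta\eta^T/\kappa_\pm$, where $\kappa_\pm^2=|\eta|^2-z^2\e_\pm$. Then $s=0$ means $n\kappa_+=\kappa_-$, that is, $k^2=z^2n/(n-1)$. So the two definitions of $c_0$ agree.

\subsection{The admittance operators}
\begin{prop}\label{p:param}
Let $z_0\in J$ and let $U\Subset T^*\Gamma$ be open. For the sign $+$, assume $|\eta|>z_0$ on $\overline U$. For $z$ near $z_0$ there are holomorphic, polynomially bounded operators $K^\pm$, from tangential fields on $\Gamma$ to smooth fields supported in a collar of $\Gamma$ in $\overline{\Omega^\pm}$, with the following properties.
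\begin{enumerate}
\item For $\|f\|_{L^2}\le1$, $PK^\pm f$ is negligible in $\overline{\Omega^\pm}$ and $K^\pm f$ is negligible away from $\Gamma$. Also $(K^\pm f)_\parallel=Xf$, where $X\equiv I$ on $U$. When both signs are allowed, $X$ is the same for both.
\item $Y^\pm:=\pm\nu\times h\curl K^\pm|_\Gamma$ lies in $\Psi^{\comp}$. On $U$ it has symbol $\sy^\pm$ and satisfies $Y^\pm\equiv(Y^\pm)^\sharp$.
\item Suppose that $E$ and its derivatives are polynomially bounded, and $PE$ is negligible, in the collar in $\overline{\Omega^\pm}$. Then $\pm\nu\times B^\pm-Y^\pm E_\parallel$ is $O(h^\infty)$ microlocally on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $K^\pm f=\chi(t)\Op(e(t/h;y,\eta,z))f$, with $\chi=1$ near $0$ and $e\sim\sum h^je_j$. Tangential and normal components are quantized separately. Expand the coefficients of $P$ in Taylor series in $t=h\cdot(t/h)$ and use the composition formula. The resulting equations are $p_\pm e_0=0$ and $p_\pm e_j=r_j$, where $r_j$ is a Schwartz function of $t/h$ determined by $e_0,\dots,e_{j-1}$.

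Solve them by Lemma~\ref{l:half}. Take $e_{0\parallel}(0)$ to be a cutoff equal to $I$ on $U$, and $e_{j\parallel}(0)=0$ for $j\geq1$. Borel summation gives (1) and the symbol of $Y^\pm$.

The formal adjoint of $P(z)$ is $P(\bar z)$. Green's formula for $E$ as in (3) and $K^\pm(\bar z)f$ gives
\[
X^*(\pm\nu\times B^\pm)=(Y^\pm)^\sharp E_\parallel+O(h^\infty).
\]
Taking $E$ in the range of $K^\pm(z)$ shows that $Y^\pm\equiv(Y^\pm)^\sharp$ on $U$. Then (3) follows.
\end{proof}

We write $Y=Y^++Y^-$.

\subsection{The effective operator}
Assume \eqref{e:yes} and fix $z_0\in J$. By Lemma~\ref{l:wave}, $\Sigma=\{s(\cdot,z_0)=0\}$ is a compact hypersurface in $\{|\eta|>z_0\}$ on which $\partial_zs<0$. Near $\Sigma\times\{z_0\}$, the implicit function theorem gives
\[
f_0^2\,s=\omega(y,\eta)-z.
\]
Here $\omega$ is real with positive radial derivative, and $f_0$ is holomorphic in $z$, non-vanishing, and positive for real $z$.

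Take $\delta$ so small that $U=\{|\omega-z_0|<5\delta\}$ is a thin neighborhood of $\Sigma$ in $\{|\eta|>z_0+6\delta\}$, and that all the above holds near $\overline U$ for $|z-z_0|\le6\delta$. Extend $\omega$ smoothly to $T^*\Gamma$, constant near infinity, so that $\omega\le z_0-5\delta$ on the inner side of $U$ and $\omega\geq z_0+5\delta$ on the outer side. Then $\omega$ has the properties stated in Theorem~\ref{t:effective}.

\begin{prop}\label{p:A}
There are a self-adjoint $A\in\Psi_h^0(\Gamma)$ with symbol $\omega$, and holomorphic families $W,D\in\Psi^{\comp}$ from functions to tangential fields, such that
\[
YW\equiv D(A-z),\qquad D^\sharp W\equiv I\qquad\text{on }U.
\]
On $U$, the symbol $\mathsf d$ of $D$ is a non-zero multiple of $\eta$.
\end{prop}

\begin{proof}
Let $D_0=h\nabla_\Gamma$. Since $\sy$ is invertible as a form on $\eta^\perp$, the system
$\left(\begin{smallmatrix}Y&-D_0\\D_0^*&0\end{smallmatrix}\right)$
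is elliptic near $\overline U$. Its parametrix gives holomorphic $W_0$ and $S$, with symbols $\mathsf w$ and $s$, such that
\begin{equation}\label{e:S}
YW_0\equiv D_0S,\qquad D_0^*W_0\equiv I.
\end{equation}
Then $S\equiv W_0^\sharp YW_0\equiv S^\sharp$.

We claim that there are $A$ and a holomorphic $F$ with symbol $f_0$ such that
\begin{equation}\label{e:F}
F^\sharp SF\equiv A-z\quad\text{on }U.
\end{equation}
Suppose that $F_j^\sharp SF_j\equiv A_j-z+h^jR_j(z)$, with $A_j$ self-adjoint and independent of $z$. This holds for $j=1$ by the choice of $f_0$. The symbol $r_j$ of $R_j$ is real for real $z$. Write
\[
r_j(z)=r_j(\omega)+(\omega-z)\gamma_j(z),
\]
where $\gamma_j$ is holomorphic and real for real $z$. Replace $F_j$ by $F_j(I-\frac12h^j\Op(\gamma_j))$ and $A_j$ by $A_j+h^j\Re\Op(r_j(\omega))$, cutting off the symbols outside $U$. The identity then holds for $j+1$. Borel summation proves \eqref{e:F}.

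Finally set $W=W_0F$ and $D=D_0(F^\sharp)^{-1}$, using a microlocal inverse.
\end{proof}

Choose a real $q\in C_c^\infty((z_0-4\delta,z_0+4\delta))$ equal to $1$ on $[z_0-3\delta,z_0+3\delta]$. Put
\[
Q=q(A),\qquad\mathcal V=\operatorname{Ran}Q,\qquad\text{so that }\dim\mathcal V=O(h^{-2}).
\]
For $u\in\mathcal V$, let $E_u(z)$ be the field equal to $K^\pm WQu$ in $\Omega^\pm$. It is compactly supported and belongs to $H(\curl)$. By \eqref{e:jump} and Propositions~\ref{p:param} and~\ref{p:A},
\begin{equation}\label{e:quasi}
PE_u=h\,DQ(A-z)u\,\delta_\Gamma,\qquad D^\sharp(E_u)_\parallel=Qu,
\end{equation}
up to volume and surface errors that are negligible, uniformly for $\|u\|\le1$.

\section{The estimate for non-trapping bodies}\label{s:estimate}

Under \eqref{e:yes} we keep the notation above. Under \eqref{e:no} we take any small $\delta$ and set $D=Q=0$. Put
\[
\mathcal B=[z_0-2\delta,z_0+2\delta]+i[-Mh,Mh],
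\]
and let $\mathbb B_R=\{|x|<R\}$ contain $\overline{\Omega^-}$ and the collar of $\Gamma$.

\begin{prop}\label{p:est}
Suppose that the body is non-trapping. There is $N$ such that the following holds for small $h$ and $z\in\mathcal B$. If $E\in H_{\loc}(\curl)$ is outgoing and piecewise smooth, $\supp f\subset\mathbb B_R$, and
\begin{equation}\label{e:modified}
PE=f+h\big(g+iDQ^2D^\sharp E_\parallel\big)\delta_\Gamma,
\end{equation}
then
\[
\|(E,B)\|_{L^2(\mathbb B_{R+2})}\le h^{-N}\big(\|f\|_{\mathcal H^N}+\|g\|_{H^N(\Gamma)}\big).
\]
\end{prop}

\begin{proof}
If not, there is a sequence $h\to0$ along which $\|(E,B)\|_{L^2(\mathbb B_{R+2})}=1$ and $f,g$ are negligible. We may assume that $z\to z_1\in\R$ and $\Im z/h\to\beta$. In $\Omega^+$, both $\div E$ and $(-h^2\Delta-z^2)E$ are negligible.

\smallskip
\emph{Step 1: derivative bounds.}
Let $\chi\in C_c^\infty(\mathbb B_{R+1})$ equal $1$ near $\overline{\mathbb B_R}$. Since $E$ is outgoing,
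\begin{equation}\label{e:out}
(1-\chi)E=R_0(z/h)[\Delta,\chi]E.
\end{equation}
The cut-off free resolvent is $O(h)$ on $L^2$, and $[\Delta,\chi]E=O(h^{-1})$ by interior regularity. Hence $E$ and $B$ are bounded in $L^2_{\loc}$.

For $X\in\Psi^{\comp}$, extend $\nu\times X^*\psi$ into $\Omega^-$ with profile $e^{t/h}$, cut off to the collar. The extension has $H_h^1$ norm $O(h^{1/2})\|\psi\|$. Green's formula for $\curl$ then gives $\|XE_\parallel\|_{L^2}=O(h^{-1/2})$. So the total surface current $\tilde g=g+iDQ^2D^\sharp E_\parallel$ is $O(h^{-m-1/2})$ in $H^m(\Gamma)$ for all real $m\geq0$. We have
\begin{gather*}
h\curl E=B,\qquad z^2\div\e E=-\div f-h(\div_\Gamma\tilde g)\delta_\Gamma,\\
h\curl B=z^2\e E+f+h\tilde g\delta_\Gamma,\qquad\div B=0.
\end{gather*}
Apply \eqref{e:high} to cutoffs of $E$, and its version with $\e\equiv I$ to cutoffs of $B$, and multiply by $h^{m+1}$. By induction, all semiclassical derivatives of $E$ and $B$ are bounded in $L^2_{\loc}(\overline{\Omega^\pm})$. Their traces are consequently $O(h^{-1/2})$ in $L^2(\Gamma)$. We write
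\[
u=E^+|_\Gamma,\qquad u'=h\partial_tE^+|_\Gamma.
\]

\emph{Step 2: the region $|\eta|>z_1$.}
On compact subsets of this region, Proposition~\ref{p:param}, applied near $z_1$, and \eqref{e:jump} give $(Y-iDQ^2D^\sharp)E_\parallel=O(h^\infty)$ microlocally. The limiting symbol $\sy-iq(\omega)^2\mathsf d\mathsf d^*$ is invertible. Indeed, suppose that it annihilates $v$. Taking the imaginary part of the pairing with $v$ gives $q(\omega)\mathsf d^*v=0$, and then $\sy v=0$. Where $q(\omega)\neq0$, we get $v\perp\eta$, so $v=0$. Elsewhere $s\neq0$, so again $v=0$.

Thus $E_\parallel$ and $\nu\times B^+$ are $O(h^\infty)$ microlocally. Up to negligible terms,
\begin{equation}\label{e:traces}
\begin{gathered}
z^2u_\nu=-h\div_\Gamma(\nu\times B^+),\\
u'_\parallel=h\nabla_\Gamma u_\nu-\nu\times B^++O(h)u,\qquad
u'_\nu=-h\div_\Gamma u_\parallel+O(h)u,
\end{gathered}
\end{equation}
where $O(h)$ denotes $h$ times a smooth matrix. So $u$ and $u'$ are $O(h^\infty)$ microlocally on compact subsets of $\{|\eta|>z_1\}$.

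\smallskip
\emph{Step 3: the region $|\eta|\le z_1$.}
Let $X\in\Psi^{\comp}$ be scalar, with $X\equiv I$ near this region, and microlocalized in a small neighborhood of it. There $Q\equiv0$, so $\nu\times B^+=-Y^-u_\parallel$ microlocally. By \eqref{e:traces} and Step 1,
\begin{equation}\label{e:robin}
Xu'=\Op(\mathsf b)Xu+O_{L^2}(h^{1/2}),\qquad
\mathsf b=\begin{pmatrix}\sy^-&i\eta\\-i\eta^T&0\end{pmatrix},
\end{equation}
with $\mathsf b$ cut off outside that neighborhood. At $z=z_1$ the matrix $\mathsf b$ is Hermitian. It is also invertible for $\eta\neq0$: if $\mathsf b(v,v_\nu)=0$, then $\eta\cdot v=0$, hence $\langle\sy^-v,v\rangle=0$, and so $v=0$ and $v_\nu=0$. With $r=z_1^2-|\eta|^2$, it follows that
\begin{equation}\label{e:positive}
\mathsf b^*\mathsf b+r>0\quad\text{near }\{|\eta|\le z_1\}.
\end{equation}

Let $V=\chi(t)XE$ for $t\geq0$, where now $\chi$ is a cutoff to the collar. Let $\mathsf R(t)=\Re z^2+h^2\Delta_t$, where $\Delta_t$ is the Laplacian of the parallel surface. Step 1 gives $h^2\partial_t^2V+\mathsf RV=O_{L^2}(h)$. Pair this with $2\partial_tV$, take real parts and integrate by parts. The result is
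\[
\|Xu'\|^2+\langle\mathsf R(0)Xu,Xu\rangle=O(1).
\]
Insert \eqref{e:robin}. The errors are $O(1)$, since the traces are $O(h^{-1/2})$. By \eqref{e:positive} and G\aa rding's inequality, $Xu$ and $Xu'$ are bounded in $L^2(\Gamma)$. Together with Step 2, this shows that
\begin{equation}\label{e:bounded}
X'u\text{ and }X'u'\text{ are bounded in }L^2(\Gamma)\text{ for every }X'\in\Psi^{\comp}.
\end{equation}

\emph{Step 4: propagation.}
Let $\mathbf 1_+$ be the indicator function of $\Omega^+$. Along a subsequence, $Xu$ has a matrix defect measure $\mathsf m$, and $\mathbf 1_+E$ has a scalar defect measure $\mu$, the sum of those of its components. By Step 2, $\mathsf m$ is supported in $\{r\geq0\}$.

When $hD_t$, $(hD_t)^2$ or $-h^2\Delta$ is commuted with $\mathbf 1_+$, terms supported on $\Gamma$ appear. By \eqref{e:bounded} they are $O_{L^2}(h^{1/2})$ after compact microlocalization in $T^*\R^3$. Hence $\mu$ is supported in $\{|\xi|=z_1\}$. Moreover, $\mathbf 1_+E$ is locally bounded in $H_h^{1/4}$, so no mass escapes to infinite frequency. It follows that, for $j\le2$ and a tangential operator $C$ with compactly supported symbol $c$,
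\[
\langle C(hD_t)^jE,E\rangle_{\Omega^+}\to\int c\,\tau^j\,d\mu,
\]
where $\tau$ is dual to $t$.

We claim that \eqref{e:GL} holds with the constant $4z_1\beta$ and with
\[
\varpi=\tr\big((\mathsf b^2+r)\mathsf m\big)\geq0.
\]
Away from $\Gamma$ this is the usual commutator identity. Near $\Gamma$, split $a$ into its even and odd parts in $\tau$. This gives $a=a_0+a_1\tau$ on $\{|\xi|=z_1\}$, with $a_0,a_1$ smooth, compactly supported and independent of $\tau$. At $t=0$, the function $a_1$ is the quotient in \eqref{e:GL}. Let $A_j=\Op(a_j)$ and $\mathcal A=A_0+A_1hD_t$. Green's formula gives
\begin{align*}
\frac ih\big\langle[-h^2\Delta,\mathcal A]E,E\big\rangle_{\Omega^+}
={}&\frac{2\Im z^2}{h}\langle\mathcal AE,E\rangle_{\Omega^+}
+i\big(\langle A_0u',u\rangle-\langle A_0u,u'\rangle\big)\\
&-\langle A_1u',u'\rangle-\langle A_1\mathsf R(0)u,u\rangle+o(1).
\end{align*}
By \eqref{e:robin}, and because $\mathsf b$ is Hermitian at $z_1$, the two terms containing $A_0$ cancel in the limit. The two terms containing $A_1$ tend to $-\int a_1\,d\varpi$. This proves the claim.

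By \eqref{e:out} and the form of the kernel of $R_0$, the measure $\mu$ vanishes on $\{|x|>R+1,\ x\cdot\xi<0\}$. By the non-trapping assumption, every maximal generalized bicharacteristic meets this set. Theorem~\ref{t:BDL} gives $\mu=0$. Hence $E\to0$ in $L^2_{\loc}(\overline{\Omega^+})$, and $B\to0$ there by interpolation with Step 1.

\smallskip
\emph{Step 5: the interior.}
Split $u$ at the frequency $|\eta|=\varrho$. By \eqref{e:bounded} and Step 1, $\|u\|\le C_\varrho+C\varrho^{-1}h^{-1/2}$ for every $\varrho$. Thus $h^{1/2}\|u\|\to0$. Since $\e<0$ at $z_1$, Green's formula gives
\[
\|(E,B)\|^2_{L^2(\Omega^-)}\lesssim h\,|\langle\nu\times B^-,u\rangle|+O(h^\infty)\lesssim h^{1/2}\|u\|+O(h^\infty)\to0.
\]
Together with Step 4, this contradicts the normalization.
\end{proof}

\section{Counting of resonances}\label{s:count}

Assume \eqref{e:yes}. Since $\dim\mathcal V=O(h^{-2})$, every cluster has diameter $O(h^{N-2})$.

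\subsection{Non-trapping bodies}
\begin{proof}[Proof of Theorem~\ref{t:effective}(2)]
Let $z\in\mathcal B$. For $(w,v)\in L^2(\Omega^-)\oplus\mathcal V$ and $\vartheta\in\{0,1\}$, put
\begin{gather*}
E=G(z)\big(w+z^{-2}h\,DQv\,\delta_\Gamma\big),\\
\mathcal L_\vartheta(w,v)=\big((\e-I)^{-1}w-E|_{\Omega^-},\ v-i\vartheta QD^\sharp E_\parallel\big).
\end{gather*}
The family $\mathcal L_0$ is triangular, with diagonal entries $L$ and $I$. The family $\mathcal L_1$ is a finite rank perturbation of it, and so has index zero.

If $\mathcal L_1(w,v)=(0,v_0)$, then $E$ solves \eqref{e:modified} with $f=0$ and $g=DQv_0$. It is piecewise smooth by repeated use of \eqref{e:high}, as in Step 1 above. By Proposition~\ref{p:est}, $\mathcal L_1$ is injective, hence invertible. The product $\mathcal L_0\mathcal L_1^{-1}$ is triangular with diagonal entries $I$ and $\Phi$, where
\[
\Phi(z)v_0=v_0+iQD^\sharp E_\parallel.
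\]
So the resonances in $\mathcal B$ are the zeros of $\det\Phi$, with multiplicities.

By the choice of $q$, the operator $A-z-iQ^2$ has a uniformly bounded inverse on $\mathcal V$. Write $v_0=(A-z-iQ^2)u$. By \eqref{e:quasi}, $E_u$ solves the same equation as $E$, up to negligible errors. Proposition~\ref{p:est}, for any $R$, gives
\begin{equation}\label{e:approx}
E=E_u+O(h^\infty)\|u\|\quad\text{in }H_{\loc}(\curl).
\end{equation}
Using the second identity in \eqref{e:quasi}, we obtain
\[
\Phi(z)(A-z-iQ^2)=A-z+\mathcal E(z)\quad\text{on }\mathcal V,
\]
with $\mathcal E$ holomorphic and $\|\mathcal E\|=O(h^\infty)$. Since $A$ is self-adjoint, $A-z+\sigma\mathcal E$ is invertible for all $\sigma\in[0,1]$ whenever $\operatorname{dist}(z,\operatorname{spec}A)\geq h^N$. So there are no resonances at such points. By the argument principle, the number of zeros of the determinant in a cluster is the same for $\sigma=0$ and $\sigma=1$.
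\end{proof}

\subsection{Arbitrary bodies}
\begin{proof}[Proof of Theorem~\ref{t:effective}(1)]
Let $\mathcal O$ be a cluster, containing the eigenvalues $\alpha_1,\dots,\alpha_p$ with orthonormal eigenfunctions $u_j$. Let $\Pi$ be the orthogonal projection onto the span of the ranges of all singular Laurent coefficients of $L^{-1}$ in $\mathcal O$. By Section~\ref{s:GS}, it is enough to prove that $\operatorname{rank}\Pi\geq p$. The function $\Theta=(I-\Pi)L^{-1}$ is holomorphic in $\mathcal O$. We first show that
\begin{equation}\label{e:theta}
\|\Theta(\alpha_j)\|\le Ch^{-N-16}.
\end{equation}

Let $\Pi_0$ be the orthogonal projection onto $\ker L_0(z_0)$. We may assume that $\delta$ was chosen so small that $L_0(z)+\Pi_0$ is invertible for $|z-z_0|\le2\delta$. By Lemma~\ref{l:L}, $L=(L_0+\Pi_0)(I+Z)$ with $\|Z\|_{\mathrm{HS}}=O(h^{-3})$ for $\Im z=O(h)$. Let $d=\det_2(I+Z)$. The standard bounds for regularized determinants \cite[Chapter 9]{Si} give
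\[
|d|\le e^{Ch^{-6}},\qquad\|L^{-1}\|\le|d|^{-1}e^{Ch^{-6}}.
\]
At $z_*=\alpha_j+ih$, the bound \eqref{e:upper} gives $(I+Z)^{-1}=I+Z'$ with $\|Z'\|_{\mathrm{HS}}=O(h^{-6})$. Since $d\cdot\det_2(I+Z')=e^{\tr ZZ'}$, we get $|d(z_*)|\geq e^{-Ch^{-12}}$.

By Jensen's formula, $d$ has $O(h^{-12})$ zeros $\zeta_l$ in $|z-z_*|<4h$. Dividing by their Blaschke product and using Harnack's inequality, we find
\[
-\log|d(z)|\le Ch^{-12}+\sum_l\log\frac{8h}{|z-\zeta_l|},\qquad|z-z_*|<3h.
\]
Put $\rho=h^N/2$. The function $\log\|\Theta\|$ is subharmonic, so it is bounded by its averages over discs of radius $\rho$. Therefore
\[
\log\|\Theta(z)\|\le C_Nh^{-12}\log(1/h)\le h^{-13},\qquad|z-\alpha_j|<\rho.
\]
Consider the part of this disc below the line $\Im z=h^{14}\rho$. On the line, $\|\Theta\|\le Ch^{-N-16}$ by \eqref{e:upper}. The remaining arc has harmonic measure $O(h^{14})$ at $\alpha_j$. The two-constants theorem now gives \eqref{e:theta}.

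Let $w_j=(\e-I)E_{u_j}$, evaluated at $z=\alpha_j$. By \eqref{e:quasi}, $P(\alpha_j)E_{u_j}$ is negligible. As $E_{u_j}$ is compactly supported, it follows that $E_{u_j}=G(\alpha_j)w_j+O(h^\infty)$ in $H_{\loc}(\curl)$. With $T(z)w=D^\sharp(z)(G(z)w)_\parallel$, we obtain
\[
L(\alpha_j)w_j=O(h^\infty),\qquad T(\alpha_j)w_j=u_j+O(h^\infty).
\]
Since $\Theta L=I-\Pi$, the bound \eqref{e:theta} gives $\Pi w_j=w_j+O(h^\infty)$.

The norms of $w_j$, $T$ and, by Cauchy's estimate, $\partial_zT$ are bounded by a power of $h^{-1}$ that does not depend on $N$. Also $|\alpha_j-\alpha_1|=O(h^{N-2})$. Hence
\[
T(\alpha_1)\Pi w_j=u_j+O(h^{N-N_0}),
\]
with $N_0$ independent of $N$. Since $p=O(h^{-2})$, these vectors are linearly independent when $N>N_0+2$. Thus $\operatorname{rank}\Pi\geq p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:lower}, \ref{t:weyl} and~\ref{t:general}}
It is enough to prove Theorem~\ref{t:general}. Under \eqref{e:no}, resonant states are piecewise smooth by \eqref{e:high}, and Proposition~\ref{p:est} excludes them.

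Under \eqref{e:yes}, divide $[a,b]$ into finitely many intervals $[a',b']$, each inside some $(z_0-\delta,z_0+\delta)$. We may increase $N$, so that clusters have diameter less than $h^2$. By Theorem~\ref{t:effective}(1), the number of resonances in $(a',b')+i[-h^N,h^N]$ is at least the number of eigenvalues of $A$ in $[a'+h^2,b'-h^2]$. For a non-trapping body, part (2) shows that $\mathcal N_h(a',b';Mh)$ is at most the number in $[a'-h^2,b'+h^2]$. By Theorem~\ref{t:standard}, both numbers equal
\[
(2\pi h)^{-2}\big(\vol\mathcal W_{b'}-\vol\mathcal W_{a'}\big)+O(h^{-1}).
\]
Summing proves both counting statements. The bounds on $\Im z$ follow from Theorem~\ref{t:effective}(2) and Lemma~\ref{l:L}.

Finally, let $E=Gw$ be a resonant state with $z\in\mathcal B$. Then $\mathcal L_1(w,0)=(0,v_0)$, where $v_0=-iQD^\sharp E_\parallel$ satisfies $\|v_0\|\le h^{-C}\|E\|_{L^2(\Omega^-)}$. The localization follows from \eqref{e:approx}, because $E_u$ is negligible away from $\Gamma$. \qed

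\section{The curvature term}\label{s:second}

Let $\e_-=-n(z)$ with $n>1$, and let $z$ be real. Let $\II(\eta,\eta')=(\eta\cdot\nabla\nu)\cdot\eta'$ be the second fundamental form, so that $\tr\II=2H$. Put $\theta=\eta/|\eta|$.

\begin{lem}\label{l:sub}
The surface $\{\omega+h\omega_1=z\}$ is given by $|\eta|=k+hk_1+O(h^2)$, where
\begin{equation}\label{e:k1}
k_1=\frac{n-1}{2\sqrt n}\,\II(\theta,\theta)+\frac{\sqrt n}{2(n-1)}\,\II(\theta^\perp,\theta^\perp).
\end{equation}
\end{lem}

\begin{proof}
We work microlocally on $U$ and modulo $O(h^2)$. A function of $|\eta|$ stands for the corresponding function of $(-h^2\Delta_\Gamma)^{1/2}$, which has zero subprincipal symbol.

Let $W_1=D_0(D_0^*D_0)^{-1}$. Since $\eta$ is an eigenvector of $\sy$, we have $\mathsf w=i\eta/|\eta|^2$. So $W_0-W_1$ is $O(h)$ and is annihilated by $D_0^*$. Its leading symbol is thus orthogonal to $\eta$, and \eqref{e:S} gives
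\begin{equation}\label{e:S2}
D_0^*D_0S=D_0^*YW_1+O(h^2).
\end{equation}
Let $E^\pm=K^\pm W_1\phi$, so that $-h\div_\Gamma E_\parallel=\phi$. The normal component of $h\curl B=z^2\e E$ reads
\begin{equation}\label{e:normal}
D_0^*Y^\pm W_1\phi=\pm z^2\e_\pm E^\pm_\nu.
\end{equation}

The Cartesian components of $E^\pm$ solve a scalar Helmholtz equation and decay away from $\Gamma$. By the Lee--Uhlmann factorization \cite{LU}, in the semiclassical form of \cite[Section 4]{FG}, we have $h\partial_tE^\pm=\Lambda_\pm E^\pm$. Here $\Lambda_\pm$ is scalar, has symbol $\mp\kappa_\pm$, and solves
\[
\Lambda_\pm^2+h\partial_t\Lambda_\pm+2hH\Lambda_\pm=-h^2\Delta_t-z^2\e_\pm,
\]
with $H$ extended as the mean curvature of the parallel surfaces. Since $\partial_t|\eta|^2=-2\II(\eta,\eta)$, at $t=0$ we find
\[
\Lambda_\pm=\mp\kappa_\pm+h\Op\Big(\frac{\II(\eta,\eta)}{2\kappa_\pm^2}-H\Big).
\]
On $\Gamma$, the equation $\div E^\pm=0$ becomes
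\[
(\Lambda_\pm+2hH)E_\nu^\pm+\sum_j[\nu_j,\Lambda_\pm]E_j^\pm=\phi.
\]
The commutator has symbol $\mp ih(\eta\cdot\nabla\nu_j)/\kappa_\pm$, so the sum is $\pm h\Op(\II(\theta,\theta)/\kappa_\pm)\phi$. Hence $E_\nu^\pm=\mp\beta_\pm^{-1}\phi$, where $\beta_\pm$ has the two-term symbol
\[
\beta_\pm=\kappa_\pm\pm h\Big(\II(\theta,\theta)-H-\frac{\II(\eta,\eta)}{2\kappa_\pm^2}\Big).
\]
By \eqref{e:S2} and \eqref{e:normal}, the principal and subprincipal symbols of $S$ satisfy
\[
s+hs_1=-z^2|\eta|^{-2}\big(\beta_+^{-1}-n\beta_-^{-1}\big)+O(h^2).
\]

In \eqref{e:F} the Poisson bracket terms cancel, because $f_0$ is real. Therefore
\[
\omega+h\omega_1-z=(f_0^2+O(h))(s+hs_1)+O(h^2),
\]
and the surface in question is $n\beta_+=\beta_-$, up to $O(h^2)$. At $|\eta|=k$ we have $k/\kappa_+=\sqrt n$ and $k/\kappa_-=1/\sqrt n$. Expanding there gives
\[
\sqrt n\,(n-n^{-1})\,k_1=\tfrac12(n^2+n^{-1})\,\II(\theta,\theta)-(n+1)\big(\II(\theta,\theta)-H\big).
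\]
Substituting $2H=\II(\theta,\theta)+\II(\theta^\perp,\theta^\perp)$ yields \eqref{e:k1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
The average of $k_1$ over $\theta$ is $H(n^2-n+1)/(2\sqrt n(n-1))$. Consequently
\[
\vol\{\omega+h\omega_1\le z\}=\int_\Gamma\int_{S^1}\tfrac12(k+hk_1)^2\,d\theta+O(h^2)=4\pi^2(c_0+hc_1)+O(h^2).
\]
By Theorem~\ref{t:effective}(2), for $\varphi$ supported near $z_0$ the sum over resonances is $\tr\varphi(A)+O(h^\infty)$. Theorem~\ref{t:standard} and a partition of unity give the first formula.

On $U$ the symbol $\omega$ is a function of $|\eta|$, so its flow is a reparametrization of the geodesic flow. The comparison with eigenvalues in Section~\ref{s:count}, now with remainder $o(h^{-1})$, gives the second formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
Apply Theorems~\ref{t:weyl} and~\ref{t:second} with $[a,b]=[\frac12,1]$ and $h=2^j/\lambda$, and sum over those $j\geq0$ for which $h$ is small. Resonances on the dividing lines are absorbed in the remainders, by the case $a=b$. The remaining bounded region contains finitely many resonances, by analytic Fredholm theory. This proves the counting statements.

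By the first formula of Theorem~\ref{t:second}, the resonances determine $|\Gamma|$ and $\int_\Gamma H$. For convex bodies, Minkowski's inequality $(\int_\Gamma H)^2\geq4\pi|\Gamma|$ is an equality only for balls \cite[Chapter 7]{Sc}. This proves the last statement.
\end{proof}

\end{document}
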